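\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{\textsc{Claim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\rm(\roman*)}}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\fin}{{\rm fin}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\begin{document}
\title[Sumsets with prescribed factorizations]{Power Monoids: Sumsets with Prescribed \\ Factorizations and a Helly-Type Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

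\begin{abstract}
Let $\mathcal P_{\fin,0}(\N)$ be the monoid of finite sets of non-negative integers containing $0$, under set addition. Given $m\ge2$ and integers $2\le k_1\le\cdots\le k_m$ and $c$, we prove that some element of this monoid has exactly $m$ factorizations, of lengths $k_1,\ldots,k_m$, and catenary degree $c$ if and only if $1+\max_i(k_{i+1}-k_i)\le c\le k_m$. All these data also occur in the restricted power monoid of any monoid whose element orders are unbounded. This sharpens the main theorem of Fan and Tringali on power monoids, and contains their conjecture on sets of lengths.

The proof prescribes the factorizations themselves. Every $3$-conformal hypergraph, with nested and repeated edges allowed, becomes the full set of factorizations of a finite set of integers once a new vertex is added to each edge. For relatively cancellative sets, $3$-conformality is also necessary, because their divisors satisfy a Helly-type theorem.
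\end{abstract}
\maketitle

\section{Introduction}

Factorization theory measures the failure of unique factorization by invariants such as sets of lengths and catenary degrees. For a given monoid, one asks first which values each invariant takes, then which values occur together at one element, and finally what the set of all factorizations of an element can look like.

We address these questions for power monoids. If $H$ is a monoid, its non-empty finite subsets form a monoid $\mathcal P_\fin(H)$ under setwise multiplication. The sets containing a unit form a submonoid $\mathcal P_{\fin,\times}(H)$, and those containing the identity form a submonoid $\mathcal P_{\fin,1}(H)$. The basic example is $P_0:=\mathcal P_{\fin,0}(\N)$, where a factorization is an expression of a finite set of integers as a sum of additively indecomposable sets.

Fan and Tringali \cite[Theorem 4.11]{FT} proved that, for $H$ Dedekind-finite and non-torsion, every positive integer occurs in $\mathcal P_\fin(H)$ and $\mathcal P_{\fin,\times}(H)$ as a gap in a set of lengths and as a catenary degree, and that any two integers $\ge2$ lie in a common set of lengths. Their theorem treats these invariants one at a time. Our aim is to control them simultaneously.

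\subsection{Plan of the paper and background}
Fix $m\ge2$ and integers $2\le k_1\le\cdots\le k_m$. We show in Theorem \ref{th:main} that $P_0$ has an element with exactly $m$ factorizations, of lengths $k_1,\ldots,k_m$, and with catenary degree $c$ if and only if
\[
1+\max_i\,(k_{i+1}-k_i)\le c\le k_m .
\]
For relatively cancellative sets the answer is the same with $2$ in place of $1$.

This follows from a structural result, Theorem \ref{th:realization}. Let $E_1,\ldots,E_m$ be non-empty finite sets such that every set contained in no $E_j$ has a subset of size at most three with the same property. Then there are $X\in P_0$ and pairwise distinct atoms $A_p$ and $B_j$ such that the factorizations of $X$ are precisely
\[
X=B_j+\sum_{p\in E_j}A_p\qquad(1\le j\le m).
\]
The hypothesis on the $E_j$ is necessary when $X$ is relatively cancellative, and it cannot be dropped even when $X$ is arbitrary (Proposition \ref{prop:seven}).

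In \S\,\ref{sec:fact} we reduce the numerical problem to the structural one. In \S\,\ref{sec:power} we prove the Helly-type theorem behind the necessity statement, and a transfer theorem from $P_0$ to other power monoids. The construction occupies \S\,\ref{sec:add}, and \S\,\ref{sec:future} records what is left open.

Fan and Tringali conjectured in \cite[\S\,5]{FT} that every non-empty finite subset of $\N_{\ge2}$ is a set of lengths of $P_0$; see also \cite[Conjecture 1.1]{BG} and \cite[Conjecture 5.1]{Tr}. This is what remains of Theorem \ref{th:main} when multiplicities and catenary degrees are ignored. The closest earlier work is that of Reinhart \cite{Re}. He introduced relative cancellativity, realized all sums of sets of the form $\{1\}$ and $\{2,n\}$ with $n\ge3$, as well as the intervals $\llb k,k+2\rrb$ with $k\ge2$, and deduced that $P_0$ is fully elastic. Two patterns covered by Theorem \ref{th:realization} were known, both with $m=2$ and $|E_1|=1$: the case $E_1\subsetneq E_2$ is \cite[Proposition 4.10]{FT}, and the case $E_1\cap E_2=\emptyset$, $|E_2|\ge2$ is \cite[Theorem 3.5]{Re}.

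In the cancellative setting, the model for such results is Kainrath's theorem on Krull monoids with infinite class group \cite{Ka}. Lengths with prescribed multiplicities were realized by Frisch \cite{Fr} for integer-valued polynomials, and by Geroldinger and Schmid \cite{GS} in the class of numerical monoids.

\subsection{Generalities}
We write $\N$ for the non-negative integers and $\llb a,b\rrb$ for the set of integers between $a$ and $b$. If sets $A_p$ in an abelian group are given, then $A_S:=\sum_{p\in S}A_p$, with $A_\emptyset:=\{0\}$. A \emph{cofactor} of $A$ in $X$ is a set $Y$ with $Y+A=X$. We abbreviate $S\setminus\{p\}$ and $S\cup\{p\}$ to $S\setminus p$ and $S\cup p$, and $\triangle$ denotes symmetric difference.

A monoid $H$ is \emph{Dedekind-finite} if $xy=1_H$ implies $yx=1_H$; all factors of a unit are then units. We say that $H$ has \emph{unbounded orders} if the cardinalities of the sets $\{g,g^2,\ldots\}$, for $g\in H$, have no finite upper bound. Every non-torsion monoid has this property.

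\section{Factorization theory}\label{sec:fact}

We follow \cite[\S\,2]{FT}. An \emph{atom} of a monoid is a non-unit that is not a product of two non-units. Elements $x,y$ are \emph{associated} if $y=uxv$ for some units $u,v$; an associate of an atom is an atom. A \emph{factorization} of $x$ is a word of atoms with product $x$, where two such words are identified if their letters agree up to order and associates. (These are the factorization classes of \cite{FT}.) We write $\mathsf Z(x)$ for the set of factorizations of $x$, and $\|\mathfrak a\|$ for the length of $\mathfrak a$.

The \emph{distance} $\mathsf d(\mathfrak a,\mathfrak b)$ of $\mathfrak a,\mathfrak b\in\mathsf Z(x)$ is $\max(\|\mathfrak a\|,\|\mathfrak b\|)$ minus the number of their common letters, counted with multiplicity and up to associates. The \emph{catenary degree} $\mathsf c(x)$ is the least $c\in\N\cup\{\infty\}$ such that any two factorizations of $x$ are joined by a chain in $\mathsf Z(x)$ with consecutive distances at most $c$.

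The monoid $P_0$ is commutative, and its only unit is $\{0\}$. The function $\max$ is additive on it and positive on non-units, and every divisor of $X$ is a subset of $X$. So $\mathsf Z(X)$ is finite and non-empty. As in \cite{Re}, $X$ is \emph{relatively cancellative} if each divisor of $X$ has only one cofactor in $X$. The next proposition is the usual estimate for the catenary degree, cf.\ \cite[\S\,1.6]{GH}.

\begin{proposition}\label{prop:bounds}
Let $X\in P_0$ have exactly $m\ge2$ factorizations, of lengths $k_1\le\cdots\le k_m$, and set $d:=\max_i(k_{i+1}-k_i)$. Then $k_1\ge2$ and $1+d\le\mathsf c(X)\le k_m$. If $X$ is relatively cancellative, then $2+d\le\mathsf c(X)$.
\end{proposition}

\begin{proof}
Only the lower bounds on $\mathsf c(X)$ need proof. Take distinct $\mathfrak a,\mathfrak b\in\mathsf Z(X)$ and delete their common letters, obtaining $\mathfrak a'$ and $\mathfrak b'$. Then
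\[
\mathsf d(\mathfrak a,\mathfrak b)=\min(\|\mathfrak a'\|,\|\mathfrak b'\|)+\bigl|\|\mathfrak a\|-\|\mathfrak b\|\bigr|.
\]
By additivity of $\max$, neither $\mathfrak a'$ nor $\mathfrak b'$ is empty. If $X$ is relatively cancellative, they are distinct factorizations of one set, so both have length at least $2$. Finally, a chain visiting all of $\mathsf Z(X)$ has a step between distinct factorizations whose lengths differ by at least $d$.
\end{proof}

\begin{definition}
A \emph{hypergraph} is a non-empty finite family $\mathcal E=(E_j)_{j\in J}$ of non-empty finite sets, its \emph{edges}; repetitions are allowed. Its vertex set is $V:=\bigcup_jE_j$, and a \emph{face} is a subset of an edge. We call $\mathcal E$ \emph{$3$-conformal} if every subset of $V$ that is minimal among the non-faces has at most three elements, and an \emph{antichain} if $E_i\not\subseteq E_j$ for all $i\ne j$.

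An element $x$ of a monoid \emph{realizes} $\mathcal E$ if there are pairwise non-associated atoms $a_p$ ($p\in V$) and $b_j$ ($j\in J$) such that $\mathsf Z(x)=\{\mathfrak z_j:j\in J\}$, where the letters of $\mathfrak z_j$ are $b_j$ and the $a_p$ with $p\in E_j$, each taken once.
\end{definition}

In this situation,
\begin{equation}\label{eq:dist}
\|\mathfrak z_j\|=1+|E_j|\quad\text{and}\quad
\mathsf d(\mathfrak z_i,\mathfrak z_j)=1+\max(|E_i|,|E_j|)-|E_i\cap E_j|\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:hypergraph}
Let $m\ge2$, $2\le k_1\le\cdots\le k_m$, and $\varepsilon\in\{1,2\}$, and let $c$ be an integer with $\varepsilon+\max_i(k_{i+1}-k_i)\le c\le k_m$. There is a $3$-conformal hypergraph with $m$ edges, which is an antichain if $\varepsilon=2$, such that any element realizing it has factorizations of lengths $k_1,\ldots,k_m$ and catenary degree $c$.
\end{lemma}

\begin{proof}
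Set $h_j:=k_j-\varepsilon$ for $j<m$ and $h_m:=k_m-c$, so that $0\le h_m\le h_{m-1}$. Let $E_j$ consist of $\llb1,h_j\rrb$ and $k_j-1-h_j$ \emph{private} vertices lying in no other edge. If $\varepsilon=2$, every edge has a private vertex, and we get an antichain. The non-private vertices all lie in $E_{m-1}$. Hence a non-face contains a private vertex of some $E_j$ and a vertex outside $E_j$, and these two already form a non-face. This proves $3$-conformality.

By \eqref{eq:dist}, $\mathsf d(\mathfrak z_j,\mathfrak z_{j+1})=k_{j+1}-k_j+\varepsilon\le c$ for $j\le m-2$. For $j<m$ we have $\mathsf d(\mathfrak z_j,\mathfrak z_m)=k_m-\min(h_j,h_m)\ge c$, with equality for $j=m-1$. So the catenary degree is $c$.
\end{proof}

\section{Power monoids}\label{sec:power}

We begin with a restriction on the divisors of an element of $P_0$. The observation that uniqueness of cofactors produces uniquely represented sums is also used in the proof of \cite[Proposition 3.1]{Re}.

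\begin{lemma}\label{lem:four}
Let $X,R,A_1,\ldots,A_4\in P_0$. Suppose that, for each $T\subseteq\llb1,4\rrb$ with $1\le|T|\le3$, the set $R+A_{\llb1,4\rrb\setminus T}$ has exactly one cofactor $Y_T$ in $X$. Then $R+A_1+A_2+A_3+A_4$ divides $X$.
\end{lemma}

\begin{proof}
Write $Y_p:=Y_{\{p\}}$. By uniqueness, $Y_T=Y_p+A_{T\setminus p}$ for $p\in T$. In particular,
\begin{equation}\label{eq:swap}
Y_p+A_q=Y_q+A_p.
\end{equation}
If $y\in Y_T$ and $q\notin T$, there is $a\in A_q$ such that $y+a$ has only one representation in $Y_T+A_q$, for otherwise $Y_T\setminus\{y\}$ would be a second cofactor. Call $a$ a \emph{witness} for $y$.

Let $y\in Y_1$, and let $a_2\in A_2$ be a witness for $y$. By \eqref{eq:swap}, $y+a_2=y_2+a_1$ with $y_2\in Y_2$ and $a_1\in A_1$. We claim that $y-a_1+A_3\subseteq Y_3$.

Fix $a_3\in A_3$, and let $a_4\in A_4$ be a witness for $w:=y+a_2+a_3=y_2+a_1+a_3\in Y_{\{1,2,3\}}$. Using \eqref{eq:swap} three times, write
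\[
y_2+a_4=y_4+a_2',\qquad y_4+a_1=y_1+a_4',\qquad y_4+a_3=y_3+a_4'',
\]
with $y_p\in Y_p$, $a_2'\in A_2$, and $a_4',a_4''\in A_4$. Then
\[
w+a_4=(y_1+a_2'+a_3)+a_4'=(y_3+a_1+a_2')+a_4''.
\]
Both brackets lie in $Y_{\{1,2,3\}}$, so both equal $w$. The first gives $y_1+a_2'=y+a_2$, whence $a_2'=a_2$ by the choice of $a_2$. The second then gives $y-a_1+a_3=y_3\in Y_3$, as claimed.

Thus $Y_1\subseteq Z+A_1$, where $Z:=\{z\in\Z:z+A_3\subseteq Y_3\}\subseteq Y_3$. Consequently
\[
X=Y_1+R+A_{\{2,3,4\}}\subseteq Z+R+A_{\llb1,4\rrb}\subseteq Y_3+R+A_{\{1,2,4\}}=X.
\]
Equality holds throughout, and it forces $0\in Z$.
\end{proof}

\begin{theorem}\label{th:helly}
Let $X\in P_0$ be relatively cancellative, and let $A_1,\ldots,A_k\in P_0$. If $A_S$ divides $X$ for every $S\subseteq\llb1,k\rrb$ with $|S|\le3$, then $A_1+\cdots+A_k$ divides $X$.
\end{theorem}

\begin{proof}
We may assume $k\ge4$ and, by induction, that $A_S$ divides $X$ whenever $|S|<k$. Apply Lemma \ref{lem:four} with $R=A_{\llb5,k\rrb}$.
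\end{proof}

Next we refine \cite[Theorem 3.8]{FT}, whose conjugation argument we reuse, so as to preserve whole sets of factorizations. The new issue is that distinct atoms of $P_0$ may become associated in another power monoid. Call $X\in P_0$ \emph{separated} if no affine map of $\Q$ carries an atom dividing $X$ onto a different atom dividing $X$.

\begin{theorem}\label{th:transfer}
Let $H$ be a monoid with unbounded orders. Let $P$ be $\mathcal P_{\fin,1}(H)$, $\mathcal P_{\fin,\times}(H)$, or $\mathcal P_\fin(H)$, assuming in the last case that $H$ is Dedekind-finite. A hypergraph realized by a separated set $X\in P_0$ is also realized by an element of $P$.
\end{theorem}

\begin{proof}
Set $M:=\max X$, and choose $g\in H$ such that $g^0,\ldots,g^{2M^2}$ are pairwise distinct. Let $\Phi:P_0\to P$ be the homomorphism $Y\mapsto\{g^y:y\in Y\}$. The units of $P$ are the singletons $\{u\}\in P$ with $u$ a unit of $H$, see \cite[Proposition 3.2(ii)]{FT}.

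Let $Y$ divide $X$, and let $\Phi(Y)=Y_1\cdots Y_k$ in $P$. There are units $u_i\in Y_i$ with $u_1\cdots u_k=1_H$. This is clear for $\mathcal P_{\fin,1}(H)$, and also when $H$ is Dedekind-finite. In the remaining case, choose any units $u_i\in Y_i$. If their product is not $1_H$, it is a positive power of $g$, so $g$ is a unit. Then $u_1\cdots u_{i-1}Y_iu_{i+1}\cdots u_k\subseteq\Phi(Y)$ shows that every $Y_i$ consists of units, and any representation of $1_H$ will do.

The sets $Y_i':=u_1\cdots u_{i-1}Y_i(u_1\cdots u_i)^{-1}$ are associated to the $Y_i$, contain $1_H$, and have product $\Phi(Y)$. So they and their partial products lie in $\Phi(Y)$. Write $Y_i'=\Phi(X_i)$ with $0\in X_i\subseteq Y$. As $g^0,\ldots,g^{2M}$ are distinct, induction gives $X_1+\cdots+X_i\subseteq Y$ for all $i$, and then $X_1+\cdots+X_k=Y$. It follows that $\Phi(Y)$ is an atom exactly when $Y$ is, and that $\Phi$ induces a surjection $\mathsf Z(X)\to\mathsf Z(\Phi(X))$.

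It remains to show that atoms $Y,Y'$ dividing $X$ are equal if $u\Phi(Y)v=\Phi(Y')$ for some units $u,v$. Write $ug^av=g^{\theta(a)}$, where $\theta:Y\to Y'$ is a bijection. Since $uv=g^{\theta(0)}$, either $\theta(0)=0$ or $g$ is a unit, and in both cases $ug^au^{-1}=g^{\theta(a)-\theta(0)}$. Hence
\[
g^{a'(\theta(a)-\theta(0))}=ug^{aa'}u^{-1}=g^{a(\theta(a')-\theta(0))}\qquad(a,a'\in Y).
\]
The outer exponents lie in $\llb-M^2,M^2\rrb$, so they are equal. Thus $\theta$ is affine, and $Y=Y'$.
\end{proof}

The extra assumption for $\mathcal P_\fin(H)$ is unavoidable. Without it, $\mathcal P_\fin(H)$ is not Dedekind-finite, and so has no atoms by \cite[Proposition 2.30]{FT}.

\section{Some additive combinatorics}\label{sec:add}

Fix a $3$-conformal hypergraph $\mathcal E=(E_j)_{j\in J}$ with vertex set $V=\llb1,n\rrb$. Let $J_0\subseteq J$ consist of one index for each maximal face, and put $J_1:=J\setminus J_0$.

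We work in a lattice of large rank, where we define atoms $A_p$ and two kinds of auxiliary sets. The first kind excludes a given minimal non-face (Proposition \ref{prop:nonface}). The second supplies exactly one additional cofactor for each index in $J_1$ (Proposition \ref{prop:variants}). Placing these sets in independent cosets will produce a realization of $\mathcal E$.

We start with a configuration of translates of a simplex. Let $\Lambda_*$ be the free abelian group with basis $e_\tau,o_\tau,o_\tau'$ ($\tau\in\Z/5\Z$). Call the $o_\tau$ and $o'_\tau$ \emph{pivots}. Let $\Sigma$ consist of $0$ and the fifteen basis vectors, and put
\[
\nu_\tau:=-e_\tau,\qquad\beta_\tau:=-e_\tau-e_{\tau+1},\qquad\Sigma_\tau:=\Sigma\setminus\{e_\tau,e_{\tau+1}\}.
\]
For $a\in\Sigma_\tau$, let $\omega_\tau(a):=o_\tau$ if $a\ne o_\tau$, and $\omega_\tau(o_\tau):=o_\tau'$. We call the $\nu_\tau$ \emph{nodes}. The \emph{anchors of type $\tau$} are the \emph{main} anchor $\beta_\tau$ and the \emph{side} anchors $\beta_\tau+a-\omega_\tau(a)$ with $a\in\Sigma_\tau$. The \emph{tile} of an anchor $\lambda$ is $\lambda+\Sigma$. It contains $\lambda$, and it inherits the type of $\lambda$ and the attribute main or side. No node is an anchor.

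\begin{lemma}\label{lem:tiles}
The following hold:
\begin{enumerate}
\item\label{t1} The nodes in $\beta_\tau+\Sigma$ are $\nu_\tau$ and $\nu_{\tau+1}$, and side tiles contain no node. The tile of the side anchor $\beta_\tau+a-\omega_\tau(a)$ meets $\beta_\tau+\Sigma$ exactly in $\beta_\tau+a$.
\item\label{t2} Tiles of different types can only meet in nodes.
\item\label{t3} If $\lambda$ is a side anchor of type $\tau$, then $\lambda+e_\tau$ lies in no tile other than $\lambda+\Sigma$.
\item\label{t4} If $\gamma+\Sigma$ is contained in the union of all tiles, then $\gamma$ is an anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\beta_\tau+\Sigma$ other than $\nu_\tau$ and $\nu_{\tau+1}$ has exactly two negative coordinates, at $e_\tau$ and $e_{\tau+1}$. A point other than $\beta_\tau+a$ in the tile of $\beta_\tau+a-\omega_\tau(a)$ has exactly one negative pivot coordinate, at $\omega_\tau(a)$. This gives \ref{t1} and \ref{t2}.

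\ref{t3} Let $\lambda=\beta_\tau+a-o$, where $o=\omega_\tau(a)$. A tile containing $\lambda+e_\tau$ has an anchor $\beta_\tau+a'-o$ with $a'\in\Sigma_\tau$, and $a+e_\tau=a'+a''$ for some $a''\in\Sigma$. As $a'\ne e_\tau$, we get $a''=e_\tau$ and $a'=a$.

\ref{t4} If $\gamma$ has no negative pivot coordinate, then $\gamma+o_0$ lies in a main tile, say $\gamma+o_0=\beta_\tau+a$. The $o_0$-coordinate forces $a=o_0$, so $\gamma=\beta_\tau$. Otherwise, $\gamma$ is negative at some $o\in\{o_\tau,o_\tau'\}$. Then
\[
\gamma+e_\tau=(\beta_\tau+a-o)+a',\qquad\gamma+e_{\tau+1}=(\beta_\tau+b-o)+b',
\]
where the brackets are side anchors, $a,b\in\Sigma_\tau$, and $a',b'\in\Sigma$. Hence $a+a'+e_{\tau+1}=b+b'+e_\tau$. This forces $a'=e_\tau$, so $\gamma$ is a side anchor.
\end{proof}

Let $\Lambda_0$ be free abelian with basis $(t_j)_{j\in J}$, and let $\Lambda:=\Lambda_0\oplus\Lambda_*^n$. The components of $x\in\Lambda$ are denoted by $x_0\in\Lambda_0$ and $x_p\in\Lambda_*$ ($p\in V$). For $a\in\Lambda_*$, let $a^{(p)}$ have $p$-component $a$ and all other components zero. Define
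\[
A_p:=\{a^{(p)}:0\ne a\in\Sigma\}\cup\{t_j:j\in J\}\qquad(p\in V).
\]
The $p$-components of the elements of $A_p$ form $\Sigma$, and a non-zero $p$-component determines the element. Their $q$-components vanish for $q\in V\setminus p$.

\begin{lemma}\label{lem:simplices}
Let $C,Y,Y'\subseteq\Lambda$ be finite and non-empty.
\begin{enumerate}
\item\label{s1} If $x_p=0$ for all $x\in C$ and $Y+A_p=C+A_p$, then $Y=C$.
\item\label{s2} If $U\subseteq V$ and $Y+Y'=A_U$, then $Y=A_R+x$ and $Y'=A_{U\setminus R}-x$ for some $R\subseteq U$ and $x\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_p$ be the coordinate function of $e_0^{(p)}$. On $A_p$, it equals $1$ at $e_0^{(p)}$ and $0$ elsewhere.

\ref{s1} As $\ell_p$ takes only the values $0$ and $1$ on $Y+A_p$, it vanishes on $Y$. The elements with $\ell_p=1$ then give $Y+e_0^{(p)}=C+e_0^{(p)}$.

\ref{s2} For $p\in U$, the function $\ell_p$ takes two values on $A_U$, so it is non-constant on exactly one of $Y$ and $Y'$. Let $R$ be the set of $p\in U$ for which this is $Y$. The function $\sum_{p\in U}\ell_p$ has a unique maximum point on $A_U$, hence a unique maximum point $y'$ on $Y'$. So $\ell:=\sum_{p\in U\setminus R}\ell_p$ is maximal on $Y'$ only at $y'$, and it is constant on $Y$. Comparing the points where $\ell$ is maximal gives $Y+y'=A_R+\sum_{p\in U\setminus R}e_0^{(p)}$. Thus $Y=A_R+x$, and repeated use of \ref{s1} gives $Y'+x=A_{U\setminus R}$.
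\end{proof}

When $p\in V$ is fixed, $C\subseteq\Lambda$, and $z\in\Lambda$ has $z_p=0$, we write
\[
C[z]:=\{\tau\in\Z/5\Z:z+\beta_\tau^{(p)}\in C\}.
\]

\begin{lemma}\label{lem:decode}
Let $p\in V$, let $x_p$ be an anchor for every $x\in C$, and suppose $Y+A_p=C+A_p$. Then every element of $Y\triangle C$ has the form $z+\beta_\sigma^{(p)}$ with $z_p=0$. If moreover $C[z]\subseteq\{\tau-1,\tau,\tau+1\}$ for such an element, then $\sigma=\tau$, and both $\tau-1$ and $\tau+1$ lie in $C[z]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tiles}\ref{t4}, $y_p$ is an anchor for every $y\in Y$. Let $W$ be either $Y$ or $C$. If $x_p$ is a side anchor of type $\rho$, then Lemma \ref{lem:tiles}\ref{t3} shows that $x\in W$ if and only if $x+e_\rho^{(p)}\in W+A_p$. This proves the first assertion.

By Lemma \ref{lem:tiles}\ref{t1}, $z+\nu_\rho^{(p)}\in W+A_p$ if and only if $W[z]$ contains $\rho-1$ or $\rho$. So $Y[z]+\{0,1\}=C[z]+\{0,1\}=:I$. If $C[z]\subseteq\{\tau-1,\tau,\tau+1\}$, then $\tau+3\notin I$, so $Y[z]\subseteq\{\tau-1,\tau,\tau+1\}$ too. Now $\tau-1\in W[z]$ is equivalent to $\tau-1\in I$, and $\tau+1\in W[z]$ to $\tau+2\in I$. Hence $\sigma=\tau$, and $\tau,\tau+1\in I$. Whichever of $Y[z]$ and $C[z]$ lacks $\tau$ must therefore contain $\tau-1$ and $\tau+1$, and then so does the other.
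\end{proof}

\begin{proposition}\label{prop:nonface}
Let $N\subseteq V$ with $|N|\in\{2,3\}$. There is a non-empty finite set $G^N\subseteq\Lambda$ in which $A_S$, for $S\subseteq V$, has exactly one cofactor if $N\not\subseteq S$, and none if $N\subseteq S$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the set of $\tau=(\tau_p)\in(\Z/5\Z)^N$ with $\sum_p\tau_p=0$, and put $b_\tau:=\sum_{p\in N}\beta_{\tau_p}^{(p)}$. For $\emptyset\ne T\subseteq N$, define
\begin{align*}
\Pi&:=\bigl\{b_\tau+a-\omega_{\tau_q}(a_q)^{(q)}:\tau\in\Theta,\ q\in N,\ a\in A_q,\ a_q\in\Sigma_{\tau_q}\bigr\},\\
K_T&:=\Bigl\{\sum_{p\in T}\nu_{\sigma_p}^{(p)}+\sum_{p\in N\setminus T}\beta_{\sigma_p}^{(p)}:\sigma\in(\Z/5\Z)^N,\ \sum_{p\in N}\sigma_p\in\{0,\ldots,|T|-1\}\Bigr\},\\
D_T&:=K_T\cup(\Pi+A_T).
\end{align*}
We first check that
\begin{equation}\label{eq:D}
D_T+A_q=D_{T\cup q}\qquad(q\in N\setminus T).
\end{equation}
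Let $x\in K_T$ correspond to $\sigma$. Adding $e_{\sigma_q+1}^{(q)}$ or $e_{\sigma_q}^{(q)}$ turns its $q$-component into $\nu_{\sigma_q}$ or $\nu_{\sigma_q+1}$, and these sums make up $K_{T\cup q}$ as $x$ varies. On the other hand, lowering a suitable number of the $\sigma_p$ with $p\in T$ by one gives $\tau\in\Theta$ with $x\in b_\tau+A_T$ and $\tau_q=\sigma_q$. For every other $a\in A_q$ we have $b_\tau+a\in\Pi+A_q$, so $x+a\in\Pi+A_{T\cup q}$. This proves \eqref{eq:D}.

For $N\not\subseteq S$, set $G_S:=D_{N\setminus S}+A_{V\setminus(N\cup S)}$, and let $G^N:=G_\emptyset$. By \eqref{eq:D}, $G_S+A_p=G_{S\setminus p}$ for $p\in S$, so $G_S$ is a cofactor of $A_S$ in $G^N$. Uniqueness will follow by induction on $|S|$ once we show that, for $p\in S$,
\[
Y+A_p=G_S+A_p\quad\Longrightarrow\quad Y=G_S.
\]
For $p\notin N$ this is Lemma \ref{lem:simplices}\ref{s1}. Let $p\in N$ and $T:=N\setminus S$, so that $1\le|T|\le2$. All $p$-components in $G_S$ are anchors. By Lemma \ref{lem:decode}, it suffices to prove that each $G_S[z]$ is contained in a pair of consecutive residues. If $\rho\in G_S[z]$, there is $x\in D_T$ with $x_p=\beta_\rho$ and $x_q=z_q$ for all $q\in N\setminus p$.

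\smallskip
\textsc{Case 1:} $z_q$ is a node for all $q\in T$ and a main anchor for all $q\in N\setminus(T\cup p)$. Every element of $\Pi$ has a side anchor among its components, so $x\notin\Pi+A_T$. Thus $x\in K_T$, which confines $\rho$ to $|T|$ consecutive residues depending only on $z$.

\smallskip
\textsc{Case 2:} Otherwise, $x\in\Pi+A_T$. There is then $\tau\in\Theta$ with $\tau_p=\rho$ such that $z_q$ lies in a tile of type $\tau_q$ for every $q\in N\setminus p$, and one of these tiles is a side tile. By Lemma \ref{lem:tiles}\ref{t1}--\ref{t2}, $z_q$ determines $\tau_q$ if it is not a node, and leaves two consecutive values if it is. Since $|N\setminus p|\le2$, at most one of the $z_q$ is a node. So $\rho=-\sum_{q\ne p}\tau_q$ is confined to two consecutive residues depending only on $z$.

\smallskip
For the last assertion, it is enough to exclude $Y+A_N=G^N$. Suppose this holds, and fix $p\in N$. By the above, $Y+A_p=D_{\{p\}}+A_{V\setminus N}$. Consider the elements of this set whose $q$-component is $\beta_0$ for all $q\in N\setminus p$. Their $p$-components equal $\nu_0$ or lie in side tiles, and $\nu_0$ occurs, say for an element of $y+A_p$ with $y\in Y$. All of $y+A_p$ is among the elements considered. By Lemma \ref{lem:tiles}\ref{t4}, $y_p+\Sigma$ is then a tile with exactly one node, contrary to Lemma \ref{lem:tiles}\ref{t1}.
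\end{proof}

\begin{proposition}\label{prop:variants}
There is a non-empty finite set $F\subseteq\Lambda$ such that the sets $C_S:=F+A_{V\setminus S}$, for $S\subseteq V$, have pairwise distinct proper subsets $C_S^j$ $(j\in J_1)$ with the following properties:
\begin{enumerate}
\item\label{v1} If $j\in J_1$ and $p\in S\subseteq E_j$, then $C_S^j+A_p$ equals $C_{S\setminus p}^j$ for $|S|\ge2$, and $C_\emptyset$ for $|S|=1$.
\item\label{v2} For $S\ne\emptyset$, the cofactors of $A_S$ in $C_\emptyset$ are $C_S$ and the $C_S^j$ with $j\in J_1$ and $S\subseteq E_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b:=\sum_{p\in V}\beta_0^{(p)}$ and $b':=\sum_{p\in V}\beta_{-1}^{(p)}$. Extend $\omega_0$ to $\Sigma\setminus\{e_1\}$ by $\omega_0(e_0):=e_2$, and note that $\beta_0+e_0-e_2=\beta_1$. Let $F$ consist of the following vectors:
\begin{enumerate}[label={\rm(\alph*)}]
\item $b+t_j$, for $j\in J$;
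\item $b+t_j+a-\omega_0(a_p)^{(p)}$, for $j\in J_1$, $p\in E_j$, and $a\in A_p$ different from $e_1^{(p)}$ and from all $t_i$ with $i\ne j$;
\item $b'+t_j$, for $j\in J_1$.
\end{enumerate}
For $q\in V$, the $q$-component of a vector of kind (a) or (b) is $\beta_1$ or an anchor of type $0$. Set
\[
w_{j,S}:=b+t_j+\sum_{q\notin S}e_1^{(q)}=t_j+\sum_{q\in S}\beta_0^{(q)}+\sum_{q\notin S}\nu_0^{(q)}\in C_S,
\qquad C_S^j:=C_S\setminus\{w_{j,S}\}.
\]
In the first two claims we fix $p\in S$. Then $C_S[z]\subseteq\{-1,0,1\}$ for all $z$.

\begin{claim}\label{cl:1}
If $C_S[z]$ contains $-1$ and another residue, then $S=\{p\}$ and $z+\beta_0^{(p)}=w_{j,S}$ for some $j\in J_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:1}]
We have $z+\beta_{-1}^{(p)}\in b'+t_j+A_{V\setminus S}$ for some $j\in J_1$, while the other residue comes from a vector of kind (a) or (b). For $q\in V\setminus p$, the point $z_q$ therefore lies in a tile of type $-1$ and in a tile of type $0$ or $1$. So $z_q=\nu_0$. As $\nu_0$ is not an anchor, $q\notin S$, and the summand taken from $A_q$ is not one of the $t_i$. Hence $S=\{p\}$ and $z_0=t_j$.
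\end{proof}

\begin{claim}\label{cl:2}
Let $Y+A_p=C_S+A_p$. If $|S|\ge2$, then $Y=C_S$. If $S=\{p\}$, then $Y\triangle C_S$ consists of vectors $w_{j,S}$ with $j\in J_1$ and $p\in E_j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:2}]
By Lemma \ref{lem:decode}, an element of $Y\triangle C_S$ has the form $z+\beta_0^{(p)}$ with $-1,1\in C_S[z]$. By Claim \ref{cl:1}, $S=\{p\}$ and the element is $w_{j,S}$ for some $j\in J_1$. The residue $1$ comes from a vector of kind (b) attached to $p$ and to some $i\in J_1$ with $p\in E_i$. Since $z_0=t_j$, we have $i=j$.
\end{proof}

\begin{claim}\label{cl:3}
If $Y\subseteq C_{\{p\}}$ and $Y+A_p=C_\emptyset$, then $Y$ omits at most one of the vectors $w_{j,\{p\}}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:3}]
Let $i\ne j$ and $x:=w_{j,\{p\}}+t_i=w_{i,\{p\}}+t_j\in C_\emptyset$. Write $x=y+a$ with $y\in Y$ and $a\in A_p$, and choose $f\in F$ with $y\in f+A_{V\setminus p}$. As $y_q=\nu_0$ for all $q\in V\setminus p$, no summand taken from these $A_q$ lies in $\Lambda_0$. So $y_0=f_0$.

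The tile of $f_p$ contains $x_p=\beta_0$, so $f_p$ is $\beta_0$ or $\beta_0-o_0$, by Lemma \ref{lem:tiles}\ref{t1}--\ref{t2}. In the second case $a=o_0^{(p)}$, and (b) gives $f_0=2t_k$ for some $k$, which contradicts $x_0=t_i+t_j$. In the first case $a=t_k$ for some $k$, and $f_0+t_k=t_i+t_j$ gives $k\in\{i,j\}$. So $y$ is $w_{i,\{p\}}$ or $w_{j,\{p\}}$.
\end{proof}

\ref{v1} For each $a\in A_p$ other than $e_1^{(p)}$, we have $b+t_j+a\in f+A_p$ for some $f\in F\setminus\{b+t_j\}$. Indeed, take $f=b+t_i$ if $a=t_i$ with $i\ne j$, and use (b) otherwise. Adding $\sum_{q\notin S}e_1^{(q)}$ gives $w_{j,S}+a\in C_S^j+A_p$. Thus the only element of $C_{S\setminus p}$ that can be missing from $C_S^j+A_p$ is $w_{j,S}+e_1^{(p)}=w_{j,S\setminus p}$.

Its $p$-component is $\nu_0$, so it lies in $C_S^j+A_p$ exactly when $-1\in C_S[z]$, where $z:=w_{j,S}-\beta_0^{(p)}$. This holds for $S=\{p\}$ because of (c), and it fails for $|S|\ge2$ by Claim \ref{cl:1}.

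\ref{v2} The listed sets are cofactors by \ref{v1}. For $|S|=1$, the converse follows from Claims \ref{cl:2} and \ref{cl:3}. Let $|S|\ge2$, let $Y\ne C_S$ be a cofactor of $A_S$, and pick $p\in S$. By induction and Claim \ref{cl:2}, $Y+A_p=C_{S\setminus p}^j$ for some $j\in J_1$ with $S\setminus p\subseteq E_j$. Then $(Y\cup\{w_{j,S}\})+A_p=C_{S\setminus p}$, and Claim \ref{cl:2} gives $Y=C_S^j$. In particular, $j$ does not depend on $p$. Using two different $p\in S$, we get $S\subseteq E_j$.
\end{proof}

We now put the pieces together.

\begin{proposition}\label{prop:construction}
The hypergraph $\mathcal E$ is realized by a separated element of $P_0$, which is relatively cancellative if $\mathcal E$ is an antichain.
\end{proposition}

\begin{proof}
Let $X_1:=X_2:=A_V$ and $X_3:=C_\emptyset$, and let $X_4,\ldots,X_r$ be the sets $G^N$, where $N$ runs through the minimal non-faces of $\mathcal E$ (with $r=3$ if there are none). These non-faces have two or three elements, by $3$-conformality. Let $s_1,\ldots,s_r$ be the standard basis of $\Z^r$, and set
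\[
\Gamma:=\Lambda\oplus\Z^r,\qquad X:=\bigcup_{i=1}^r(X_i+s_i).
\]
Let $\mathcal Q$ be the monoid of non-empty finite subsets of $\Gamma$ modulo translation.

\smallskip
\textsc{Step 1:} \emph{$X$ realizes $\mathcal E$ in $\mathcal Q$.} A cofactor of $A_S$ in $X$ is given by a cofactor in each $X_i$. For $j\in J$ and $S\subseteq E_j$, let $M_S^j$ be the cofactor whose third part is $C_S^j$ if $j\in J_1$ and $S\ne\emptyset$, and is $C_S$ otherwise. Its other parts are unique, the first being $A_{V\setminus S}$. Lemma \ref{lem:simplices} and Propositions \ref{prop:nonface} and \ref{prop:variants} give the following:
\begin{enumerate}[label={\rm(\textsc{m}\arabic*)}]
\item\label{m1} The cofactors of $A_S$ in $X$ are the $M_S^j$ with $S\subseteq E_j$.
\item\label{m2} $M_{S\cup R}^j+A_R=M_S^j$ for disjoint $S,R\subseteq E_j$.
\item\label{m3} If $S\ne\emptyset$ and $M_S^i=M_S^j$, then $i=j$ or $i,j\in J_0$.
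\end{enumerate}

Suppose $M_S^j=Y+Y'$. The projections of $Y$ and $Y'$ to $\Z^r$ have sum $\{s_1,\ldots,s_r\}$. As $s_h+s_i=s_k+s_l$ implies $h\in\{k,l\}$, one of these projections is a single point. After an exchange and opposite translations, we may assume $Y\subseteq\Lambda$. Then $Y$ has a cofactor in the first part $A_{V\setminus S}$. By Lemma \ref{lem:simplices}\ref{s2} and \ref{m1}, we may further assume that
\begin{equation}\label{eq:split}
Y=A_R\quad\text{and}\quad Y'=M_{S\cup R}^i,\qquad\text{where }R\cap S=\emptyset\text{ and }S\cup R\subseteq E_i.
\end{equation}

Put $B_j:=M_{E_j}^j$, so that $X=B_j+A_{E_j}$. If $S=E_j$ in \eqref{eq:split}, then $M_S^i=M_S^j$ by \ref{m2}. So $i=j$ or $E_j$ is a maximal face, by \ref{m3}. Either way $R=\emptyset$, and $B_j$ is an atom. If $B_i$ is a translate of $B_j$, their first parts show that $E_i=E_j$ and that the translation is zero. Then $i=j$, by \ref{m3} and the choice of $J_0$. By Lemma \ref{lem:simplices}\ref{s2}, the $A_p$ are atoms and $A_S$ has only the obvious factorization. The $A_p$ are clearly distinct from each other and from the $B_j$ in $\mathcal Q$.

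In any factorization of $X$, exactly one atom has more than one point in its projection to $\Z^r$. By \eqref{eq:split}, applied to $X$, the other atoms add up to some $A_R$, and the remaining one is some $M_R^i=B_i+A_{E_i\setminus R}$. Hence $R=E_i$, and $X$ realizes $\mathcal E$.

If $\mathcal E$ is an antichain, then $J_1=\emptyset$, so $M_R^i$ depends only on $R$. It also determines $R$. Thus each summand in a decomposition of $X$ into two summands determines the other in $\mathcal Q$.

\smallskip
\textsc{Step 2:} \emph{Passing to the integers.} We use a generic Freiman isomorphism, cf.\ \cite[\S\,5.3]{TV}. View the elements of $\Gamma$ as linear forms, with one indeterminate for each basis vector. Evaluating at an integer point outside the zero sets of finitely many non-zero polynomials, we obtain a homomorphism $\varphi:\Gamma\to\Z$ such that, for all $d_1,\ldots,d_4\in X-X$,
\begin{align}
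\varphi(d_1)=\varphi(d_2)&\ \Longrightarrow\ d_1=d_2,\label{eq:lin}\\
\varphi(d_1)\varphi(d_2)=\varphi(d_3)\varphi(d_4)&\ \Longrightarrow\ d_1d_2=d_3d_4.\label{eq:quad}
\end{align}
Every divisor of $X$ in $\mathcal Q$ has a translate inside $X$, so $\varphi$ is injective on it. Represent each divisor, including $X$, by the translate whose $\varphi$-least element is $0$. Decompositions in $\mathcal Q$ then hold exactly for the representatives, and all representatives are subsets of $X$. So $Y\mapsto\varphi(Y)\in P_0$ is injective on divisors.

Conversely, if $Y$ is a divisor and $\varphi(Y)=U'+U''$ in $P_0$, then $U'=\varphi(Y')$ and $U''=\varphi(Y'')$ with $Y',Y''\subseteq Y$. For $y,y',y''\in Y$, the equation $\varphi(y-y')=\varphi(y''-0)$ implies $y=y'+y''$, by \eqref{eq:lin}. Hence $Y=Y'+Y''$. Thus $\varphi$ matches the divisors of $X$ and their decompositions with those of $\varphi(X)$. So $\varphi(X)$ realizes $\mathcal E$, and it is relatively cancellative if $\mathcal E$ is an antichain.

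\smallskip
\textsc{Step 3:} \emph{$\varphi(X)$ is separated.} Let $Y,Y'$ be atoms dividing $X$, and let $\varphi(Y')$ be the image of $\varphi(Y)$ under an affine map of slope $\lambda\ne0$. Write $y\mapsto y'$ for the induced bijection $Y\to Y'$, and let $x\in Y'$ be the image of $0$. The set $Y$ is not collinear, so each non-zero $y\in Y$ is linearly independent of some $v\in Y$. By \eqref{eq:quad}, $(y'-x)v=y(v'-x)$. Hence the linear form $y$ divides $y'-x$ over $\Q$, and applying $\varphi$ gives $y'-x=\lambda y$.

So $Y'=\{x+\lambda y:y\in Y\}$. Comparing projections, either $Y$ and $Y'$ are translates of the same $A_p$, or both project onto translates of $\{s_1,\ldots,s_r\}$. In the latter case $\lambda=1$, since $r\ge3$. In both cases $Y=Y'$ in $\mathcal Q$.
\end{proof}

We can now state and prove the main results. From here on, $\mathcal E$ is no longer fixed.

\begin{theorem}\label{th:realization}
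Let $\mathcal E$ be a hypergraph. Let $H$ be a monoid with unbounded orders, and let $P$ be $\mathcal P_{\fin,1}(H)$, $\mathcal P_{\fin,\times}(H)$, or, if $H$ is Dedekind-finite, $\mathcal P_\fin(H)$.
\begin{enumerate}
\item If $\mathcal E$ is $3$-conformal, then it is realized by an element of $P_0$ and by an element of $P$.
\item $\mathcal E$ is realized by a relatively cancellative element of $P_0$ if and only if it is a $3$-conformal antichain.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:construction} and Theorem \ref{th:transfer} give (i) and the ``if'' part of (ii). Conversely, let a relatively cancellative $X\in P_0$ realize $\mathcal E$, with atoms $A_p$ and $B_j$. Then $A_S$ divides $X$ exactly when $S$ is a face, so $\mathcal E$ is $3$-conformal by Theorem \ref{th:helly}. If $E_i\subseteq E_j$, cancelling $A_{E_i}$ gives $B_i=B_j+A_{E_j\setminus E_i}$, and hence $i=j$.
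\end{proof}

Taking the three edges of a triangle in (ii) shows that $3$ cannot be lowered to $2$ in Theorem \ref{th:helly}, even for distinct atoms.

\begin{theorem}\label{th:main}
Let $m\ge2$, $2\le k_1\le\cdots\le k_m$, and $c$ be integers, and set $d:=\max_i(k_{i+1}-k_i)$. Consider the property of having exactly $m$ factorizations, of lengths $k_1,\ldots,k_m$, and catenary degree $c$.
\begin{enumerate}
\item Some element of $P_0$ has this property if and only if $1+d\le c\le k_m$.
\item Some relatively cancellative element of $P_0$ has it if and only if $2+d\le c\le k_m$.
\item If $1+d\le c\le k_m$ and $P$ is as in Theorem \ref{th:realization}, then some element of $P$ has it.
\end{enumerate}
In particular, every non-empty finite subset of $\N_{\ge2}$ is a set of lengths of $P$, and every positive integer is the catenary degree of an element of $P$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:bounds}. Existence follows from Lemma \ref{lem:hypergraph} and Theorem \ref{th:realization}. For the last sentence, list each prescribed length twice and take $c=k_m$; for a prescribed $c\ge1$, take $m=2$ and $k_1=k_2=c+1$.
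\end{proof}

One can also prescribe the overlap of every pair of factorizations.

\begin{corollary}
Let $w_{ij}=w_{ji}\in\N$ for distinct $i,j\in\llb1,m\rrb$, and let $k_i\ge2+\sum_{j\ne i}w_{ij}$ be integers. Some relatively cancellative $X\in P_0$ has exactly $m$ factorizations $\mathfrak z_1,\ldots,\mathfrak z_m$, where $\|\mathfrak z_i\|=k_i$, and $\mathfrak z_i$ and $\mathfrak z_j$ have exactly $w_{ij}$ atoms in common.
\end{corollary}

\begin{proof}
For each pair $\{i,j\}$ take $w_{ij}$ vertices lying only in $E_i$ and $E_j$, and add private vertices so that $|E_i|=k_i-1$. This is an antichain. Given a non-face $S$, pick $p\in S$ and, for each of the at most two edges through $p$, a vertex of $S$ outside that edge. These vertices form a non-face, so Theorem \ref{th:realization}(ii) applies.
\end{proof}

One might hope that every hypergraph can be realized once relative cancellativity is given up. Our last result shows that this is false.

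\begin{proposition}\label{prop:seven}
No element of $P_0$ realizes the hypergraph with the seven edges $\llb1,7\rrb\setminus p$, where $p\in\llb1,7\rrb$.
\end{proposition}

\begin{proof}
Suppose that $X$ does, with atoms $A_p$ and $B_p$. For $\emptyset\ne T\subseteq\llb1,7\rrb$, let $\mathcal C_T$ be the family of cofactors of $A_{\llb1,7\rrb\setminus T}$ in $X$. Factoring a cofactor into atoms shows that $\mathcal C_T=\{B_p+A_{T\setminus p}:p\in T\}$.

Like every family of cofactors, $\mathcal C_T$ is closed under unions and contains each set lying between two of its members. For $|T|=2$, it follows that $B_p+A_q$ and $B_q+A_p$ are comparable under inclusion. So, for $|T|=3$, the family $\mathcal C_T$ is a chain. It then has at most two members, as there would otherwise be incomparable sets between its extremes.

Write $p\sim q$ if $B_p+A_q=B_q+A_p$. We claim that, for distinct $p,q,r$,
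\begin{equation}\label{eq:cancel}
B_p+A_q+A_r=B_q+A_p+A_r\quad\Longrightarrow\quad p\sim q.
\end{equation}
If not, we may assume $U:=B_p+A_q\subsetneq W:=B_q+A_p$. Pick $w\in W\setminus U$ and $s\notin\{p,q,r\}$. For each $a\in A_s$ we have $w+a+A_r\subseteq(U+a)+A_r$ and $w+a\notin U+a$. Hence $(W+A_s)\setminus\{w+a\}\in\mathcal C_{\{p,q,s\}}$. Two choices of $a$ give incomparable members of this chain, which proves \eqref{eq:cancel}.

By \eqref{eq:cancel}, for a three-element set $T$, two indices of $T$ are related by $\sim$ exactly when they give the same member of $\mathcal C_T$. So $\sim$ is an equivalence relation with at most two classes. One class has at least four elements, say $1,2,3,4$. Then $|\mathcal C_T|=1$ for all non-empty $T\subseteq\llb1,4\rrb$. By Lemma \ref{lem:four} with $R=A_5+A_6+A_7$, the set $A_{\llb1,7\rrb}$ divides $X$, a contradiction.
\end{proof}

This pattern does occur in cancellative monoids. If $v_0,\ldots,v_7$ is the standard basis of $\Z^8$, then $v_0+\cdots+v_7$ realizes it in the monoid generated by the $v_p$ and the $v_0+v_p$ with $1\le p\le7$.

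\section{Prospects for future research}\label{sec:future}

Theorem \ref{th:main} settles the joint behaviour of lengths, multiplicities, and the catenary degree in $P_0$, but we have not described all sets $\mathsf Z(X)$. We do not know whether a hypergraph that is not $3$-conformal can be realized by a set that is not relatively cancellative; the four triples in a four-element set are the first test. Theorem \ref{th:realization} also says nothing about sets having a factorization with a repeated atom, or one with no atom of its own. For relatively cancellative sets of this kind, Theorem \ref{th:helly} still applies, and it is natural to ask what further obstructions exist.

\end{document}
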